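\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[margin=1.0in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\K}{\mathrm{K}}
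\newcommand{\id}{\mathrm{id}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\cart}{\mathrm{cart}}
\newcommand{\Komp}{\mathcal{K}\mathrm{pt}}
\newcommand{\Cpt}{\mathbf{Cpt}}
\newcommand{\RCpt}{\mathrm{Cpt}}
\newcommand{\CCpt}{\mathcal{C}\mathrm{pt}}
\newcommand{\Sch}{\mathcal{S}\mathrm{ch}}
\newcommand{\del}{\mathbf{\Delta}}
\newcommand{\dn}{\delta^*_{2\nabla}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Universal and lax gluing of restricted nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we strengthen the gluing theorem of Liu and Zheng for restricted nerves of $\infty$-categories. We show that their gluing map, written in terms of compactified simplices, is an equivalence after arbitrary base change, and at the level of $(\infty,\infty)$-categories, if and only if compactifications exist and certain $K$-theory spaces vanish. Consequently, functors to an $(\infty,2)$-category can be glued along exchange transformations that are not invertible, the result being a lax functor. For schemes, this replaces the support property in the construction of the extraordinary pushforward by independence of the compactification alone.
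\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Deligne \cite{SGA} defines the extraordinary pushforward along a separated morphism of finite type $f$ by writing $f=p\circ q$, with $p$ proper and $q$ an open immersion, and putting $f_!=p_*q_!$. To compare two such factorizations, and to compose, one uses the exchange transformation $\Ex\colon q_!p'_*\Rightarrow p_*q'_!$ attached to a Cartesian square
\begin{equation}\label{0eq:square}
\xymatrix{U'\ar[r]^{q'}\ar[d]_{p'}&X'\ar[d]^p\\U\ar[r]^q&X.}
\end{equation}
For torsion \'etale sheaves, $\Ex$ is invertible by proper base change. Its invertibility is known as the \emph{support property}. There are natural theories in which the support property fails although $p_*q_!$ depends only on $f$; sheaves for the cdh topology are one (Example \ref{5ex:cdh}). In such a theory $f\mapsto f_!$ can only be a lax functor.

The gluing theory for $\infty$-categories is due to Liu and Zheng \cite{LZ}, whose notation we keep. Let $\cC$ be an $\infty$-category admitting pullbacks. A set $\cE$ of morphisms is \emph{admissible} if it contains the identities, is stable under pullback, and if for $g\in\cE$ we have $f\in\cE$ exactly when $g\circ f\in\cE$. Given admissible sets $\cE_1,\cE_2$, let $\cC^\cart_{\cE_1,\cE_2}$ be the bisimplicial object of grids of Cartesian squares with vertical arrows in $\cE_1$ and horizontal arrows in $\cE_2$. Suppose that every morphism is of the form $p\circ q$ with $p\in\cE_1$, $q\in\cE_2$, and that the morphisms in $\cE_1\cap\cE_2$ are truncated. Then \cite[Theorem 5.4]{LZ} asserts that the map
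\[g\colon\delta_2^*\cC^\cart_{\cE_1,\cE_2}\to\N(\cC),\]
which takes a grid to its diagonal, is a categorical equivalence. This controls functors to $\infty$-categories, where $\Ex$ is necessarily invertible.

In the present article, we prove that much more is true of $g$. Discarding the part of a grid below its diagonal factors $g$ as
\[\delta_2^*\cC^\cart_{\cE_1,\cE_2}\xrightarrow{\rho}Z\colonequals\dn\cC^\cart_{\cE_1,\cE_2}\xrightarrow{u}\N(\cC).\]
We regard the three terms as simplicial spaces. The map $\rho$ is always a categorical equivalence (\cite[Theorem 4.27]{LZ}, or Theorem \ref{3th:diagonal} below), so the gluing theorem is a statement about $u$. For an object $x$, the factorizations of $\id_x$ as $p\circ q$ form a pointed $\infty$-category with finite limits. We write $\K(x)$ for the Waldhausen $K$-theory space of its opposite. Our first main result is the following.

\begin{theorem}[Special case of Theorem \ref{4th:universal}]\label{0th:main}
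Let $\cC$ be an $\infty$-category admitting pullbacks and let $\cE_1,\cE_2$ be admissible sets of morphisms. The following conditions are equivalent:
\begin{enumerate}
\item Every morphism is of the form $p\circ q$ with $p\in\cE_1$ and $q\in\cE_2$, and $\K(x)$ is contractible for every object $x$.
\item For every map of simplicial spaces $B\to\N(\cC)$, the projection $Z\times_{\N(\cC)}B\to B$ is a categorical equivalence.
\item For every such map and every stratification of $B$, the projection is an equivalence of $(\infty,\infty)$-categories (Definition \ref{1de:equivalence}), the source having the pulled back stratification.
\end{enumerate}
The spaces $\K(x)$ are contractible if every morphism in $\cE_1\cap\cE_2$ is truncated.
\end{theorem}

The conclusion of Liu and Zheng is the case $B=\N(\cC)$ of (2). Thus their hypotheses imply (2) and (3), and for an ordinary category their factorization hypothesis is \emph{equivalent} to (2) and (3). It is not equivalent to their own conclusion (Remark \ref{4re:sharp}).

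Condition (3) allows us to glue without the support property. Let $\cX$ be an $(\infty,2)$-category. A \emph{strict gluing datum} in $\cX$ (Definition \ref{5de:datum}) consists of functors $p\mapsto p_*$ on $\cE_1$ and $q\mapsto q_!$ on $\cE_2$ that agree on objects, and a $2$-cell $\Ex$ for every Cartesian square \eqref{0eq:square}, together with all higher coherences. The cell $\Ex$ need \emph{not} be invertible. All lax functors are assumed to be normal, that is, to preserve identities.

\begin{theorem}[Special case of Theorem \ref{5th:lax}]\label{0th:lax}
Assume Condition (1) of Theorem \ref{0th:main}. Restriction along $g$ is an equivalence between
\begin{itemize}
\item the space of lax functors $H\colon\cC\to\cX$ such that $H(f')H(f)\Rightarrow H(f'f)$ is invertible whenever $f\in\cE_2$ or $f'\in\cE_1$, and
\item the space of strict gluing data such that, for every Cartesian square \eqref{0eq:square},
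\begin{enumerate}
\item[(I)] $\Ex\cdot s_!$ is invertible for every $s\in\cE_2$ such that $p'\circ s$ is an equivalence;
\item[(II)] $r_*\cdot\Ex$ is invertible for every $r\in\cE_1$ such that $r\circ q$ is an equivalence.
\end{enumerate}
\end{itemize}
We have $H(p\circ q)\simeq p_*q_!$, and $H$ is a functor if and only if every $\Ex$ is invertible.
\end{theorem}

Here the dot denotes whiskering. In Theorem \ref{5th:lax}, the assignments $p\mapsto p_*$ and $q\mapsto q_!$ may themselves be lax, and $\cX$ may be an $(\infty,\infty)$-category. Additional directions are treated in Theorem \ref{5th:multi}, which contains \cite[Theorem 0.1]{LZ}.

For schemes the two conditions become one. Let $\Sch'$ be the category of quasi-compact and quasi-separated schemes and separated morphisms of finite type. Take for $\cE_1$ the proper morphisms and for $\cE_2$ the open immersions.

\begin{corollary}\label{0co:scheme}
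A strict gluing datum on $\Sch'$ comes from a lax functor $f\mapsto f_!$ as in Theorem \ref{0th:lax} if and only if $\Ex$ is invertible for those Cartesian squares \eqref{0eq:square} in which $p'$ is an isomorphism. The lax functor is then unique up to a contractible choice. The same holds for the category of separated schemes of finite type over a field.
\end{corollary}

\begin{proof}
Theorem \ref{0th:lax} applies by Nagata compactification \cite{Con}. The condition is a case of (I). Conversely, assume it. We list the arrows of a square in the order (top, left, right, bottom), and use that $\Ex$ is compatible with pasting. For an open and closed immersion $d$, the square $A_d=(\id,\id,d,d)$ is Cartesian and gives an invertible cell $\nu_d\colon d_!\Rightarrow d_*$. Let $\sigma$ denote the square \eqref{0eq:square}.

In (II), $q$ and $q'$ are open and closed immersions. Placing $A_{q'}$ on top of $\sigma$ gives the same square as placing $(\id,p',p',\id)$ on top of $A_q$. Hence $(p_*\cdot\nu_{q'})\circ\Ex(\sigma)\simeq\nu_q\cdot p'_*$, and $\Ex(\sigma)$ is invertible.

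In (I), $s$ is an open and closed immersion. Let $i$ be the inclusion of the scheme-theoretic image of $q's$ in $X'$. We obtain a Cartesian square $\sigma_1=(q_1,s,i,q')$. Placing $A_s$ to the left of $\sigma_1$ gives a square whose left arrow is an identity, so $\Ex(\sigma_1)$ is invertible. Placing $\sigma_1$ on top of $\sigma$ gives a square whose left arrow is the isomorphism $p's$. Hence $\Ex(\sigma)\cdot s_*$ is invertible, and $s_*\simeq s_!$.
\end{proof}

Let us compare with earlier work. The $2$-categorical extension theorems of Gaitsgory and Rozenblyum \cite{GR} and of Cnossen, Lenz and Linskens \cite{CLL} assume that $\Ex$ is invertible. Dauser and Kuijper \cite{DK} found that $K$-theory intervenes in the absence of truncatedness. Fisher \cite{Fis} computed the $\infty$-category presented by the source of $g$ in terms of $K$-theory when one of the two sets consists of all morphisms, and gave model-independent proofs of results of \cite{LZ}. The appearance of $\K(x)$ is due to these authors. Lax gluing for a product of two categories was studied by Faul, Manuell and Siqueira \cite{FMS} for ordinary $2$-categories, and by Gagna, Harpaz and Lanari \cite{GHL2} in connection with the Gray tensor product. The link between descent for abstract blow-ups and compact supports is the subject of \cite{Kui}. To our knowledge, the stability under base change, its converse, and lax gluing along non-unique compactifications are new.

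Two limitations should be stated. In its general form, \cite[Theorem 5.4]{LZ} asks less than we do about cancellation and about the existence of pullbacks of $\cE_1$ along $\cE_2$; we do not treat that generality. On the other hand, Theorem \ref{4th:universal} needs no pullbacks within $\cE_1$. Moreover, we prove the necessity of Condition (1) for Theorem \ref{0th:main} only. For Theorem \ref{0th:lax} we just show by an example that factorization cannot be weakened to generation.

The proof does not use the gluing theorems of \cite{LZ}. It attaches to every simplex $x_0\to\dots\to x_n$ of $\cC$ a space that plays the role of the fiber of $u$ over an interior point of the simplex. The vertices $x_0,\dots,x_{n-1}$ can be removed one at a time, each removal contributing a category of compactifications of a single morphism. What remains is the delooping of $\K(x_n)$.

The article is organized as follows. Section \ref{1ss} recalls what we need about simplicial spaces and complicial sets. Section \ref{2ss} gives a fiberwise criterion for a map to be an equivalence after base change. In Section \ref{3ss} we show that $\rho$ is an equivalence of $(\infty,\infty)$-categories. Theorem \ref{0th:main} is proved in Section \ref{4ss}, and Theorem \ref{0th:lax} in Section \ref{5ss}. A combinatorial lemma is postponed to Section \ref{6ss}.

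\subsection*{Conventions}
Spaces are $\infty$-groupoids, and limits and colimits are taken in the $\infty$-categorical sense. A \emph{subspace} is a union of connected components. We write $|-|$ for geometric realization. In a product $[m]\times[n]$, the first coordinate is drawn vertically.

\section{Simplicial spaces and complicial sets}\label{1ss}

In this section, we fix the language in which lax functors are discussed. A simplicial space is a presheaf of spaces on $\del$, and simplicial sets are regarded as discrete simplicial spaces. Colimits of simplicial spaces are stable under base change.

For an $\infty$-category $\cC$, we put $\N(\cC)_n=\Fun([n],\cC)^\simeq$. A map of simplicial spaces is a \emph{categorical equivalence} if it induces an equivalence on $\Map(-,\N(\cD))$ for every $\infty$-category $\cD$. For simplicial sets this is the usual notion. Categorical equivalences are stable under colimits and finite products, and the map from a quasi-category $\cC$ to $\N(\cC)$ is one \cite{Rez,JT}.

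A simplex of a simplicial space is \emph{degenerate} if its component meets the image of a degeneracy map. A \emph{stratification} of $B$ is a family of subspaces of the $B_n$, $n\ge1$, containing the degenerate simplices; its members are called \emph{thin}. For $0<k<r$, let $\Delta^k[r]$ be $\Delta^r$ with the faces containing $\{k-1,k,k+1\}$ declared thin. We use the following facts.
\begin{enumerate}
\item[(C1)] For $1\le n\le\infty$, stratified simplicial sets carry a Cartesian model structure whose cofibrations are the monomorphisms and whose fibrant objects are the $n$-complicial sets \cite{Ver,OR}. A simplex of a product is thin if both projections are thin. The thin edge $(\Delta^1)^\sharp$ is weakly equivalent to a point.
\item[(C2)] The inclusion in $\Delta^k[r]$ of its $k$-th horn is a trivial cofibration. If the faces of $\Delta^k[r]$ opposite to $k-1$ and $k+1$ are also made thin, then making the face opposite to $k$ thin is a trivial cofibration (\emph{loc.\ cit.}).
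\item[(C3)] The $1$-complicial sets are the $\infty$-categories, with the equivalences and all simplices of dimension at least $2$ thin. The $2$-complicial sets model $(\infty,2)$-categories \cite{Lu2,GHL1}. Their thin edges are the equivalences, their thin triangles are the invertible $2$-cells, and all higher simplices are thin.
\end{enumerate}
By an \emph{$(\infty,\infty)$-category} we mean an $\infty$-complicial set; this includes $n$-complicial sets for all $n$. For such an $\cX$, let $\N(\cX)_n$ be the derived mapping space from $\Delta^n$, with only degenerate simplices thin, to $\cX$. The thin simplices of $\cX$ define a stratification of $\N(\cX)$.

\begin{definition}\label{1de:equivalence}
For a stratified simplicial space $B$, we let $\Map^t(B,\cX)$ be the subspace of $\Map(B,\N(\cX))$ of maps preserving thin simplices. A map of stratified simplicial spaces is an \emph{equivalence of $(\infty,\infty)$-categories} if it induces an equivalence on $\Map^t(-,\cX)$ for every $(\infty,\infty)$-category $\cX$.
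\end{definition}

For a stratified simplicial set, $\Map^t(B,\cX)$ is the derived mapping space. A \emph{lax functor} $\cC\to\cX$ is an arbitrary map $H\colon\N(\cC)\to\N(\cX)$. When $\cX$ is an $(\infty,2)$-category, we orient triangles so that $H$ gives cells
\[\mu(f',f)\colon H(f')H(f)\Rightarrow H(f'f).\]
They are associative in the homotopy $2$-category, and $H$ is a functor exactly when they are invertible.

\begin{notation}
Fix $\cX$. For a map $Z\to B$, we let $M(Z/B)\subseteq\Map(Z,\N(\cX))$ be the subspace of maps that carry every simplex with degenerate image in $B$ to a thin simplex.
\end{notation}

\begin{lemma}\label{1le:surjection}
For every surjection $s\colon[m]\to[n]$, the map $s^*\colon\N(\cX)_n\to M(\Delta^m/\Delta^n)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $A$ be $\Delta^m$, a simplex being thin if its image under $s$ is degenerate. The right adjoint $t$ of $s$ satisfies $st=\id$ and $\id\le ts$. The resulting homotopy $\Delta^m\times\Delta^1\to\Delta^m$ is a map over $\Delta^n$, hence a stratified map $A\times(\Delta^1)^\sharp\to A$. By (C1), $s\colon A\to\Delta^n$ is a homotopy equivalence.
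\end{proof}

\section{Constructing functors via fibers of simplices}\label{2ss}

In this section, we give a criterion for a map $u\colon Z\to B$ of simplicial spaces to be an equivalence after every base change. It is modeled on the notion of a simple map in geometric topology \cite{WJR}.

For $\bm=(m_0,\dots,m_n)$, put $[\bm]=[m_0]\star\dots\star[m_n]$, and let $s_\bm\colon[\bm]\to[n]$ be the surjection collapsing the blocks. This identifies $\del^{n+1}$ with the full subcategory of $\del_{/[n]}$ spanned by the surjections.

\begin{definition}
Let $\tau$ be an $n$-simplex of $B$. We put $Z^\tau=Z\times_B\Delta^n$ and $\partial Z^\tau=Z\times_B\partial\Delta^n$. Let $Z^\tau_\bm$ be the space of simplices of $Z^\tau$ lying over $s_\bm$. The \emph{fiber} of $u$ at $\tau$ is the space
\[\Phi(\tau)=\colim_{\bm\in(\del^{op})^{n+1}}Z^\tau_\bm.\]
\end{definition}

For a vertex $x$, we have $\Phi(x)=|Z^x|$.

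\begin{remark}\label{2re:colimits}
For fixed $B$, the functor $Z\mapsto M(Z/B)$ carries colimits to limits, since every simplex of a colimit comes from one of the terms. For fixed $u$, so does the functor $B'\mapsto M(Z\times_BB'/B')$ on simplicial spaces over $B$. Indeed, base change preserves colimits, and every degenerate simplex of a colimit comes from a degenerate simplex of one of the terms.
\end{remark}

\begin{lemma}\label{2le:square}
For every $n$-simplex $\tau$ of $B$, there is a pullback square
\[\xymatrix{M(Z^\tau/\Delta^n)\ar[r]\ar[d]&\Map(\Phi(\tau),\N(\cX)_n)\ar[d]\\
M(\partial Z^\tau/\partial\Delta^n)\ar[r]&\Map(\Phi(\tau),\Map(\partial\Delta^n,\N(\cX))).}\]
The composites of the horizontal arrows with $u^*$ are the inclusions of constant maps, compatibly with the vertical arrows.
\end{lemma}

\begin{proof}
Let $\cJ\to\del^{n+1}$ be the right fibration classified by $\bm\mapsto Z^\tau_\bm$, so that $|\cJ|\simeq\Phi(\tau)$. We claim that the square
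\[\xymatrix{\colim_{\cJ}s_\bm^{-1}(\partial\Delta^n)\ar[r]\ar[d]&\partial Z^\tau\ar[d]\\\colim_{\cJ}\Delta^{[\bm]}\ar[r]&Z^\tau}\]
is a pushout. This can be checked on the simplices lying over a given map $t\colon[k]\to[n]$. If $t$ is not surjective, both vertical arrows are equivalences over $t$. If $t$ is surjective, the upper row is empty over $t$, and the lower arrow is an equivalence over $t$ by Yoneda's lemma for $\del^{n+1}$.

Apply $M(-/\Delta^n)$. By Lemma \ref{1le:surjection}, $s_\bm^*$ identifies $M(\Delta^{[\bm]}/\Delta^n)$ with $\N(\cX)_n$. The same lemma, applied to the faces of $\partial\Delta^n$, together with Remark \ref{2re:colimits}, identifies $M(s_\bm^{-1}(\partial\Delta^n)/\Delta^n)$ with $\Map(\partial\Delta^n,\N(\cX))$. These identifications are natural in $\bm$. The limit of a constant diagram on $\cJ^{op}$ is the space of maps from $|\cJ|$, which gives the square.
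\end{proof}

\begin{proposition}\label{2pr:criterion}
Let $u\colon Z\to B$ be a map of simplicial spaces.
\begin{enumerate}
\item Suppose that every $\Phi(\tau)$ is contractible. For $B'\to B$, let $u'\colon Z'\to B'$ be the base change. Then $u'^*\colon\Map(B',\N(\cX))\to M(Z'/B')$ is an equivalence for every $\cX$. For every stratification of $B'$, pulled back to $Z'$, the map $u'$ is an equivalence of $(\infty,\infty)$-categories.
\item Suppose that $Z^\tau\to\Delta^n$ is a categorical equivalence for every simplex $\tau$ of dimension $n\le1$. Then $\Phi(\tau)$ is contractible for these $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Remark \ref{2re:colimits}, it suffices to prove the first assertion for $B'=\Delta^n$. We use induction on $n$. The assertion holds for $\partial\Delta^n$, which is a colimit of simplices of smaller dimension. It then follows for $\Delta^n$ from Lemma \ref{2le:square}. Since $\Phi(\tau)$ is nonempty, every simplex of $B'$ lifts to $Z'$. Thus $H\circ u'$ preserves thin simplices if and only if $H$ does, which gives the second assertion.

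(2) For $n=0$, categorical equivalences induce equivalences on realizations. For $n=1$, let $\cX$ be an $\infty$-category. Then $u^*$ identifies $\N(\cX)_1$ with $M(Z^\tau/\Delta^1)=\Map(Z^\tau,\N(\cX))$, and similarly for $\partial\Delta^1$. Taking fibers over a pair of objects $(a,b)$ in Lemma \ref{2le:square}, we see that
\[\Map_\cX(a,b)\to\Map(\Phi(\tau),\Map_\cX(a,b))\]
is an equivalence. Every space is of the form $\Map_\cX(a,b)$, so $\Phi(\tau)$ is contractible.
\end{proof}

\section{Diagonals and Gray stratifications}\label{3ss}

In this section, we compare the two simplicial spaces attached to a bisimplicial space. The result refines \cite[Theorem 4.27]{LZ}.

\begin{notation}
Let $\RCpt^n\subseteq[n]\times[n]$ be the set of pairs $(i,j)$ with $i\le j$, and let $\CCpt^n$ be its nerve. Let $\Cpt^n\subseteq\Delta^{n,n}$ be the bisimplicial subset spanned by these vertices. Its diagonal $\Box^n\subseteq\CCpt^n$ consists of the chains $(i_0,j_0)\le\dots\le(i_r,j_r)$ with $i_r\le j_0$. For a bisimplicial space $X$, put
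\[(\delta_2^*X)_n=X_{n,n},\qquad(\dn X)_n=\Map(\Cpt^n,X).\]
The inclusions $\Cpt^n\subseteq\Delta^{n,n}$ induce $\rho\colon\delta_2^*X\to\dn X$.
\end{notation}

A map $\Cpt^r\to\Cpt^n$ has the form $(a,b)\mapsto(i_a,j_b)$ for a unique chain $(i_a,j_a)_{0\le a\le r}$ in $\RCpt^n$. Thus $\dn\Cpt^n=\CCpt^n$.

A \emph{step} of a chain in $[m]\times[n]$ is a pair of consecutive vertices. It is \emph{horizontal} if the first coordinate is constant on it, and \emph{vertical} if the second one is.

\begin{definition}[Gray stratification]
A nondegenerate chain in $[m]\times[n]$ is \emph{thin} if it has a horizontal step that precedes, not necessarily immediately, a vertical step. We give $\Box^n$ and $\CCpt^n$ the induced stratifications. The thin simplices of $\delta_2^*X$ are the images of thin simplices under the maps $\Delta^m\times\Delta^n\to\delta_2^*X$ induced by bisimplices. Those of $\dn X$ are the images of thin simplices under the maps $\dn\sigma\colon\CCpt^n\to\dn X$, for $\sigma\colon\Cpt^n\to X$.
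\end{definition}

The stratification of $\Delta^m\times\Delta^n$ is Verity's Gray tensor product \cite{Ver}. It is preserved by products of order-preserving maps. No nondegenerate edge is thin, and a nondegenerate triangle is thin exactly when it is a \emph{corner}: a horizontal step followed by a vertical one. The next lemma is proved in Section \ref{6ss}; its assertion on underlying simplicial sets is \cite[Lemma 4.2]{LZ}.

\begin{lemma}\label{3le:box}
The inclusion $\Box^n\subseteq\CCpt^n$ is a trivial cofibration of stratified simplicial sets, and the underlying map is inner anodyne.
\end{lemma}

\begin{theorem}\label{3th:diagonal}
For every bisimplicial space $X$, the map $\rho\colon\delta_2^*X\to\dn X$ is an equivalence of $(\infty,\infty)$-categories for the Gray stratifications. In particular, it is a categorical equivalence.
\end{theorem}

\begin{proof}
Fix $\cX$ and define a bisimplicial space $G$ by $G_{m,n}=\Map^t(\Delta^m\times\Delta^n,\cX)$. Since $\delta_2^*$ preserves colimits, we have $\Map(X,G)\simeq\Map^t(\delta_2^*X,\cX)$. By Lemma \ref{3le:box},
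\[(\dn G)_n\simeq\Map^t(\Box^n,\cX)\xleftarrow{\sim}\Map^t(\CCpt^n,\cX),\]
naturally in $n$. Restriction along the diagonals $\Delta^n\to\CCpt^n$ therefore defines $\kappa\colon\dn G\to\N(\cX)$. For $F\colon X\to G$, put $\bar F=\kappa\circ\dn F$. Explicitly, for $\sigma\colon\Cpt^n\to X$, the map $F\circ\delta_2^*\sigma$ has an essentially unique stratified extension $F_\sigma\colon\CCpt^n\to\N(\cX)$, and $\bar F(\sigma)$ is the diagonal of $F_\sigma$.

We check that $\bar F$ preserves thin simplices. An $r$-simplex $\gamma$ of $\CCpt^n$ corresponds to a map $\gamma'\colon\Cpt^r\to\Cpt^n$. The induced map $\CCpt^r\to\CCpt^n$ is stratified and has diagonal $\gamma$. By uniqueness, $F_{\sigma\gamma'}$ is its composite with $F_\sigma$. Hence $\bar F(\sigma\gamma')\simeq F_\sigma(\gamma)$, which is thin if $\gamma$ is.

It remains to see that $F\mapsto\bar F$ is inverse to $\rho^*$. The composite $\kappa\circ\rho\colon\delta_2^*G\to\N(\cX)$ is restriction to the diagonals of $\Delta^n\times\Delta^n$. Hence $\bar F\circ\rho\simeq F$, naturally in $F$. Conversely, suppose $F=F'\circ\rho$ with $F'\in\Map^t(\dn X,\cX)$. Then $F'\circ\dn\sigma$ is a stratified extension of $F\circ\delta_2^*\sigma$, natural in $n$, $\sigma$ and $F'$, and its diagonal is $F'(\sigma)$. Hence $\bar F\simeq F'$, naturally in $F'$.

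If $\cX$ is an $\infty$-category, preservation of the Gray stratifications is automatic. This gives the last assertion.
\end{proof}

\section{Universal gluing}\label{4ss}

In this section, we compute the fibers of the gluing map and prove Theorem \ref{0th:main}. We only need pullbacks of one set along the other.

\begin{assumption}\label{4as:main}
We are given an $\infty$-category $\cC$ and sets of morphisms $\cE_1,\cE_2$ containing the equivalences, such that:
\begin{enumerate}
\item (Cancellation) For $i=1,2$ and composable $f,f'$ with $f'\in\cE_i$, we have $f\in\cE_i$ if and only if $f'\circ f\in\cE_i$.
\item Any $p\in\cE_1$ and $q\in\cE_2$ with the same target fit into a Cartesian square \eqref{0eq:square} with $p'\in\cE_1$ and $q'\in\cE_2$.
\end{enumerate}
\end{assumption}

Let $(\cC^\cart_{\cE_1,\cE_2})_{m,n}\subseteq\Fun([m]\times[n],\cC)^\simeq$ be the subspace of functors with vertical arrows in $\cE_1$, horizontal arrows in $\cE_2$, and Cartesian rectangles. Put $Z=\dn\cC^\cart_{\cE_1,\cE_2}$. By Lemma \ref{3le:box}, $Z_n$ is the space of functors $\sigma\colon\RCpt^n\to\cC$ satisfying the same three conditions. We call them \emph{Cartesian compactifications}. Restriction to the diagonal defines $u\colon Z\to\N(\cC)$.

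\begin{definition}
For $f\colon x\to y$, let $\Komp(f)\subseteq(\cC_{/y})_{x/}$ be the full subcategory of factorizations $x\xrightarrow{q}c\xrightarrow{p}y$ of $f$ with $p\in\cE_1$ and $q\in\cE_2$. Put $\cT_x=\Komp(\id_x)$. This is a pointed $\infty$-category with zero object $x$. Let $S_m\cT_x$ be the space of functors $\RCpt^m\to\cT_x$ that are zero on the diagonal and carry rectangles to Cartesian squares of $\cC$. We put
\[\K(x)=\Omega|S_\bullet\cT_x|.\]
\end{definition}

By cancellation, all morphisms of $\Komp(f)$ lie in $\cE_1$. Since $|S_\bullet\cT_x|$ is connected, it is contractible if and only if $\K(x)$ is.

\begin{theorem}[Universal gluing]\label{4th:universal}
Under Assumption \ref{4as:main}, the following conditions are equivalent:
\begin{enumerate}
\item $\Komp(f)$ is weakly contractible for every morphism $f$, and $\K(x)$ is contractible for every object $x$.
\item For every $B\to\N(\cC)$, the map $Z\times_{\N(\cC)}B\to B$ is a categorical equivalence.
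\item For every $B\to\N(\cC)$ and every stratification of $B$, pulled back to the source, this map is an equivalence of $(\infty,\infty)$-categories.
\end{enumerate}
\end{theorem}

The starting point of the proof is that a Cartesian compactification is determined by its diagonal and its last column.

\begin{lemma}\label{4le:column}
For $\sigma\in Z_n$, put $\tau(i)=\sigma(i,i)$ and $\bar\tau(i)=\sigma(i,n)$. The assignment $\sigma\mapsto(\tau\to\bar\tau)$ identifies $Z_n$ with the space of natural transformations $\tau\to\bar\tau$ of functors $[n]\to\cC$ such that $\bar\tau$ has arrows in $\cE_1$, the components lie in $\cE_2$, and the last component is an equivalence.
\end{lemma}

\begin{proof}
Let $R\subseteq\RCpt^n$ be the union of the diagonal and the last column. The evident map $[n]\times[1]\to R$ has a fully faithful right adjoint, and is the localization at the arrow $(n,0)\to(n,1)$. Thus a natural transformation as in the statement is a functor on $R$.

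For $(i,j)\in\RCpt^n$, every element of $R_{(i,j)/}$ lies above $(j,j)$ or $(i,n)$, and those lying above both lie above $(j,n)$. So the diagram $(j,j)\to(j,n)\leftarrow(i,n)$ is initial in $R_{(i,j)/}$ (compare \cite[Lemma 4.18]{LZ}). It follows that $\sigma$ is a right Kan extension from $R$ if and only if
\[\sigma(i,j)\simeq\tau(j)\times_{\bar\tau(j)}\bar\tau(i)\]
for all $i\le j$. These pullbacks exist by Assumption \ref{4as:main} (2), and every Cartesian compactification satisfies the condition.

Conversely, let $\sigma$ be such a right Kan extension. All its rectangles are Cartesian by the pasting law. The arrow $\sigma(i,j)\to\sigma(i,n)$ is a pullback of $\tau(j)\to\bar\tau(j)$ along a morphism in $\cE_1$, so it lies in $\cE_2$. By cancellation, all horizontal arrows lie in $\cE_2$. The vertical arrows are then pullbacks of arrows of $\bar\tau$ along morphisms in $\cE_2$, so they lie in $\cE_1$. We conclude by the uniqueness of Kan extensions \cite[Proposition 4.3.2.15]{Lu1}.
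\end{proof}

\begin{lemma}\label{4le:vertex}
Let $x$ be an object of $\cC$.
\begin{enumerate}
\item We have $Z^x\simeq S_\bullet\cT_x$.
\item Let $\cX$ be an $(\infty,2)$-category. A map $F\colon Z^x\to\N(\cX)$ that makes all triangles thin makes all edges thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An $m$-simplex of $Z^x$ is a Cartesian compactification whose diagonal is identified with the constant functor $x$. The arrows $(i,i)\to(i,j)\to(j,j)$ lift it to a functor $\RCpt^m\to\cT_x$ that is zero on the diagonal. Such a lift is unique up to a contractible choice, because the diagonal $[m]\to\RCpt^m$ has both adjoints and is thus initial and final. Conversely, in a point of $S_m\cT_x$ the vertical arrows lie in $\cE_1$. The horizontal arrow from $(i,j)$ to $(i,j')$ is a pullback, along a vertical arrow, of the arrow from $(j,j)$ to $(j,j')$. The latter lies in $\cE_2$, hence so does the former.

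(2) The edges of $Z^x$ are the objects $t$ of $\cT_x$. By Lemma \ref{4le:column}, the last column $x\to t\to x$ defines a triangle of $Z^x$. Its first edge is $\Omega t=x\times_tx$, its second edge is $t$, and its long edge is degenerate. Hence $F(t)F(\Omega t)\simeq\id$. Applying this to $\Omega t$ as well, we see that $F(\Omega t)$ has a left and a right inverse. So $F(t)$ is an equivalence.
\end{proof}

\begin{lemma}\label{4le:block}
Let $\tau=(x_0\to\dots\to x_n)$ be a simplex of $\N(\cC)$ with $n\ge1$, and put $\tau'=(x_1\to\dots\to x_n)$. Fix $\bm'=(m_1,\dots,m_n)$. Let $\sigma\in Z^{\tau'}_{\bm'}$, and let $c$ be the first object of its last column. Then the fiber at $\sigma$ of the map
\[Z^\tau_{\bullet,\bm'}\to Z^{\tau'}_{\bm'}\]
from a simplicial space to a constant one is the nerve of $\Komp(x_0\to x_1\to c)$.
\end{lemma}

\begin{proof}
The identification of Lemma \ref{4le:column} is compatible with simplicial operators that preserve the last vertex, and in particular with those acting on the block $[m_0]$. So a point of $Z^\tau_{m_0,\bm'}$ is a functor $[m_0]\star[\bm']\to\Fun([1],\cC)$ with prescribed source, subject to the conditions of that lemma.

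Its restriction to $[\bm']$ is given by $\sigma$, and has first vertex $x_1\to c$. An extension of this restriction is a functor $[m_0]\to\Fun([1],\cC)_{/(x_1\to c)}$ lying over the constant functor with value $(x_0\to x_1)\in\cC_{/x_1}$. This is the same as a functor $[m_0]\to(\cC_{/c})_{x_0/}$. The conditions of Lemma \ref{4le:column} say that it takes values in $\Komp(x_0\to c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4th:universal}]
Assume (1). By Lemma \ref{4le:block}, the map $|Z^\tau_{\bullet,\bm'}|\to Z^{\tau'}_{\bm'}$ has contractible fibers. Taking the colimit over $\bm'$ gives $\Phi(\tau)\simeq\Phi(\tau')$. By induction and Lemma \ref{4le:vertex} (1),
\[\Phi(\tau)\simeq\Phi(x_n)\simeq|S_\bullet\cT_{x_n}|,\]
which is contractible. Now (3) follows from Proposition \ref{2pr:criterion} (1).

Assume (3), and let $\cX$ be an $\infty$-category. By Lemma \ref{4le:vertex} (2), every map $Z\times_{\N(\cC)}B\to\N(\cX)$ inverts the edges lying over degenerate edges. So it belongs to $M(Z\times_{\N(\cC)}B/B)$. Thus (3), for the stratification of $B$ by its degenerate simplices, implies (2).

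Assume (2). By Proposition \ref{2pr:criterion} (2), $\Phi(y)$ and $\Phi(f)$ are contractible for every $f\colon x\to y$. In particular, $\K(y)$ is contractible. We show that the fiber of $\Phi(f)\to\Phi(y)$ is $|\Komp(f)|$, which will finish the proof.

This map is the realization of the map of simplicial spaces $|Z^f_{\bullet,m}|\to Z^y_m$, whose fiber in degree $0$ is $|\Komp(f)|$. It suffices to show that all simplicial operators induce equivalences on fibers. By two-out-of-three, we need only consider the vertices $i\colon[0]\to[m]$. Let $\sigma\in Z^y_m$ have last column $t_0\to\dots\to t_m$. The structure maps $e_i\colon y\to t_i$ lie in $\cE_1\cap\cE_2$ by cancellation. By Lemma \ref{4le:block}, the map on fibers is induced by
\[\Komp(e_0f)\to\Komp(e_if)\to\Komp(f),\]
where the first functor is composition with $t_0\to t_i$ and the second is pullback along $e_i$. The second functor has a left adjoint, namely composition with $e_i$, so both are weak homotopy equivalences. The first functor is compatible with these left adjoints for $e_0$ and $e_i$, so it is a weak homotopy equivalence too.
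\end{proof}

Theorem \ref{0th:main} follows from Theorem \ref{4th:universal} and the next lemma. The arguments for its parts (1) and (3) are known; compare \cite[Theorem 4.21]{LZ} and \cite{Fis}.

\begin{lemma}\label{4le:pullbacks}
In addition to Assumption \ref{4as:main}, suppose that pullbacks of morphisms in $\cE_1$ along morphisms in $\cE_1$ exist and lie in $\cE_1$.
\begin{enumerate}
\item If every $\Komp(f)$ is nonempty, then every $\Komp(f)$ is cofiltered, hence weakly contractible.
\item $\cT_x$ has finite limits, and $\K(x)$ is the Waldhausen $K$-theory of $\cT_x^{op}$, all morphisms being cofibrations.
\item If every morphism in $\cE_1\cap\cE_2$ is truncated, then $\K(x)$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The factorizations $x\to c\to y$ of $f$ with $c\to y$ in $\cE_1$ form an $\infty$-category with a final object and pullbacks, hence with finite limits. Each of its objects receives a morphism from an object of the full subcategory $\Komp(f)$: factorize $x\to c$. So every finite diagram in $\Komp(f)$ has a cone.

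(2) Let $t_1\to t_0\leftarrow t_2$ be a diagram in $\cT_x$. The section of $t_1\times_{t_0}t_2\to x$ factors as
\[x\to x\times_{t_0}t_2\to t_1\times_{t_0}t_2.\]
The first arrow lies in $\cE_2$ by cancellation, and the second is a pullback of $x\to t_1$ along a morphism in $\cE_1$. Thus $\cT_x$ is closed under pullbacks, and $S_\bullet\cT_x$ is Waldhausen's construction for $\cT_x^{op}$, up to reversing the order.

(3) For $t\in\cT_x$, the morphism $\Omega t\to x$ is a pullback of $x\to t$, hence truncated. So $\Omega^kt$ is zero for large $k$, and the colimit of $\cT_x\xrightarrow{\Omega}\cT_x\xrightarrow{\Omega}\cdots$ is the zero category. Now $K$-theory commutes with filtered colimits, and $\Omega$ acts on it as $-1$ by the additivity theorem \cite{Wal,Bar}.
\end{proof}

\begin{remark}\label{4re:sharp}
Let $\cC=[2]$, let $\cE_1$ consist of the identities and $0\to1$, and let $\cE_2$ consist of the identities and $1\to2$. These sets are admissible and generate $\cC$, but $0\to2$ has no compactification. Here $g$ is the inclusion $\Lambda^2_1\subseteq\Delta^2$. It is a categorical equivalence, and its base change to the edge $0\to2$ is not. Theorem \ref{0th:lax} fails as well, since a lax functor contains an arbitrary cell $H(12)H(01)\Rightarrow H(02)$ that the gluing datum does not see.
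\end{remark}

\section{Lax gluing}\label{5ss}

In this section, we deduce Theorem \ref{0th:lax}, add further directions, and give an example. We keep Assumption \ref{4as:main} and put $g=u\circ\rho$.

\begin{definition}\label{5de:datum}
Let $\cX$ be an $(\infty,\infty)$-category. A \emph{gluing datum} in $\cX$ is a point $F$ of $\Map^t(\delta_2^*\cC^\cart_{\cE_1,\cE_2},\cX)$, for the Gray stratification. It restricts to lax functors $p\mapsto p_*$ on $\cE_1$ and $q\mapsto q_!$ on $\cE_2$. When $\cX$ is an $(\infty,2)$-category, we call $F$ \emph{strict} if these are functors.

A lax functor $H\colon\cC\to\cX$ is \emph{decomposable} if $H\circ\sigma\colon\CCpt^n\to\N(\cX)$ preserves thin simplices for every Cartesian compactification $\sigma$.
\end{definition}

The word ``decomposable'' is borrowed from \cite{FMS}. Recall from the proof of Theorem \ref{3th:diagonal} that a gluing datum $F$ has a canonical extension $\bar F\colon Z\to\N(\cX)$.

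\begin{theorem}[Lax gluing]\label{5th:lax}
Suppose that the conditions of Theorem \ref{4th:universal} hold. For every $(\infty,\infty)$-category $\cX$, restriction along $g$ identifies the space of decomposable lax functors $\cC\to\cX$ with the subspace of gluing data $F$ such that $\bar F\in M(Z/\N(\cC))$.
\end{theorem}

\begin{proof}
By Theorem \ref{4th:universal} (3), $u^*$ identifies the space of all lax functors with $M(Z/\N(\cC))$. A lax functor $H$ is decomposable if and only if $H\circ u$ lies in $\Map^t(Z,\cX)$ for the Gray stratification. By Theorem \ref{3th:diagonal}, $\rho^*$ identifies the latter space with the space of gluing data, with inverse $F\mapsto\bar F$.
\end{proof}

Let us make this explicit when $\cX$ is an $(\infty,2)$-category. A lax functor is then decomposable if and only if $\mu(p,q)$ is invertible for all composable $p\in\cE_1$ and $q\in\cE_2$. On a Cartesian square \eqref{0eq:square}, a gluing datum gives a lax functor on $[1]\times[1]$ for which $\mu(p,q')$ is invertible. We put
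\[\Ex=\mu(p,q')^{-1}\circ\mu(q,p')\colon q_!p'_*\Rightarrow p_*q'_!.\]
Associativity of $\mu$ shows that $\Ex$ is compatible with pasting of squares.

A triangle $\sigma$ of $Z$ consists of a Cartesian square \eqref{0eq:square}, a morphism $s\in\cE_2$ with target $U'$, and a morphism $r\in\cE_1$ with source $X$. Its image in $\N(\cC)$ is the composable pair formed by $p's$ and $rq$. Apply associativity of $\mu$ to the lax functor $F_\sigma$ on $\RCpt^2$, which is invertible on corners. We find that the cell $\bar F(\sigma)$ is, up to composition with invertible cells,
\begin{equation}\label{5eq:cell}
r_*q_!p'_*s_!\xRightarrow{\ r_*\cdot\Ex\cdot s_!\ }r_*p_*q'_!s_!\xRightarrow{\ \mu(r,p)\cdot\mu(q',s)\ }(rp)_*(q's)_!.
\end{equation}

\begin{corollary}\label{5co:two}
In Theorem \ref{5th:lax}, let $\cX$ be an $(\infty,2)$-category. A gluing datum comes from a decomposable lax functor if and only if \eqref{5eq:cell} is invertible whenever $p's$ or $rq$ is an equivalence.
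\end{corollary}

\begin{proof}
A triangle of $\N(\cC)$ is degenerate exactly when its first or second edge is an equivalence. So the condition is the one defining $M(Z/\N(\cC))$ in dimension $2$. The condition in dimension $1$ follows from it by Lemma \ref{4le:vertex} (2), and there is none in higher dimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{0th:lax}]
For a strict datum, the second arrow in \eqref{5eq:cell} is invertible. Taking $r=\id$, respectively $s=\id$, we see that the condition of Corollary \ref{5co:two} is equivalent to (I) and (II).

Strict data correspond to decomposable lax functors $H$ whose restrictions to $\cE_1$ and $\cE_2$ are functors. For such an $H$, for $p\in\cE_1$, and for $f=p_0q_0$ with $p_0\in\cE_1$ and $q_0\in\cE_2$, the identity
\begin{equation}\label{5eq:assoc}
\mu(p,f)\circ(H(p)\cdot\mu(p_0,q_0))=\mu(pp_0,q_0)\circ(\mu(p,p_0)\cdot H(q_0))
\end{equation}
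shows that $\mu(p,f)$ is invertible. Symmetrically, $\mu(f,q)$ is invertible for $q\in\cE_2$. Conversely, a lax functor with these two properties is decomposable and restricts to functors on $\cE_1$ and $\cE_2$.

Finally, every triangle of $\N(\cC)$ lifts to $Z$. So \eqref{5eq:cell} shows that $H$ is a functor if and only if every $\Ex$ is invertible.
\end{proof}

We now add further directions. Let $\cC$ be an $\infty$-category admitting pullbacks, and let $\cE_0,\dots,\cE_k$, $k\ge2$, be sets of morphisms containing the identities. Fix $L\subseteq\{3,\dots,k\}$. For $\bn=(n_3,\dots,n_k)$, put
\[I_\bn=\prod_{i\notin L}[n_i]\times\prod_{i\in L}[n_i]^{op}.\]
Let $\cC_\bn\subseteq\Fun(I_\bn,\cC)$ be the following subcategory. Its objects are the diagrams with Cartesian rectangles whose arrows in direction $i$ lie in $\cE_i$. Its morphisms are the Cartesian natural transformations with components in $\cE_0$. For $i=1,2$, we still write $\cE_i$ for the set of morphisms of $\cC_\bn$ with components in $\cE_i$.

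\begin{theorem}\label{5th:multi}
Suppose that:
\begin{enumerate}
\item $\cE_1,\cE_2\subseteq\cE_0$ are admissible, and $\cE_0$ is stable under composition;
\item every morphism in $\cE_0$ is of the form $p\circ q$ with $p\in\cE_1$ and $q\in\cE_2$, and every $\K(x)$ is contractible;
\item $\cE_i$ is stable under pullback by $\cE_1$ for $3\le i\le k$.
\end{enumerate}
Then every $(\cC_\bn,\cE_1,\cE_2)$ satisfies Assumption \ref{4as:main} and the conditions of Theorem \ref{4th:universal}. Let $\bn\mapsto\cX_\bn$ be a multisimplicial $(\infty,\infty)$-category. Restriction identifies the space of natural families of decomposable lax functors $\cC_\bn\to\cX_\bn$ with the space of natural families of gluing data satisfying the condition of Theorem \ref{5th:lax}.

In particular, with the notation of \cite{LZ}, the map
\[\delta^*_{k,L}\cC^\cart_{\cE_1,\cE_2,\cE_3,\dots,\cE_k}\to\delta^*_{k-1,L}\cC^\cart_{\cE_0,\cE_3,\dots,\cE_k}\]
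is a categorical equivalence.
\end{theorem}

\begin{proof}
The set $\cE_0$ is stable under pullback. It is stable under diagonals, because the diagonal of $p\circ q$ is the composite of the diagonal of $q$ with a pullback of the diagonal of $p$. Hence it is admissible \cite[Remark 5.5]{LZ}. Together with the pasting law, this gives cancellation for the morphisms of $\cC_\bn$ inside $\Fun(I_\bn,\cC)$.

Let $\infty$ be the final object of $I_\bn$. For $x\in\cC_\bn$ and $c\to x(\infty)$ in $\cE_1$, the diagram $x\times_{x(\infty)}c$ is an object of $\cC_\bn$ by (3). Every morphism to $x$ in $\cE_1$ is of this form. It follows that in $\cC_\bn$ the morphisms in $\cE_1$ admit pullbacks along all morphisms, computed pointwise. It also follows that evaluation at $\infty$ gives equivalences $\Komp(f)\simeq\Komp(f(\infty))$, and in particular $\cT_x\simeq\cT_{x(\infty)}$. The first assertion now follows from Lemma \ref{4le:pullbacks}.

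The spaces of natural families are ends. By Theorem \ref{5th:lax}, the map between them is a limit of inclusions of subspaces, hence such an inclusion. Its image is as stated, since the condition of Theorem \ref{5th:lax} is preserved by composition with the transition functors of $\cX_\bullet$.

For the last assertion, take $\cX_\bn=\Fun(\prod_i\Delta^{n_i},\cD)$ for an $\infty$-category $\cD$. All thinness conditions are then automatic, by Lemma \ref{4le:vertex} (2). The two ends are the spaces of maps to $\N(\cD)$ from the two diagonals, formed with multisimplicial spaces. To pass to the multisimplicial sets of \cite{LZ}, fix all indices except the one in direction $2$ (respectively $0$). The multisimplicial set then gives a quasi-category $\mathcal A$, and the multisimplicial space gives $\N(\mathcal A)$. The maps $\mathcal A\to\N(\mathcal A)$ are categorical equivalences. So are the induced maps on diagonals, which are colimits of their products with simplices.
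\end{proof}

\begin{example}[cdh sheaves]\label{5ex:cdh}
Let $\cC$ be the category of separated schemes of finite type over a field. Let $D$ be a contravariant functor from $\cC$ to $\infty$-categories. Suppose that $p^*$ has a right adjoint $p_*$ for $p$ proper, that $q^*$ has a left adjoint $q_!$ for $q$ an open immersion, and that $q^*p_*\simeq p'_*q'^*$ by base change for the squares \eqref{0eq:square}.

Such a $D$ defines a strict gluing datum. Indeed, the mate correspondence \cite[Corollary F]{HHLN} passes, naturally in the source, between oplax transformations with left adjoint components and lax transformations with right adjoint components. We apply it twice to the opposites of the categories $D(X)$ on a Cartesian grid. Passing to adjoints vertically gives a functor on $[m]\times[n]^{op}$, by base change. Passing to adjoints horizontally then gives a functor on the Gray tensor product of $[n]$ and $[m]$ in the sense of \cite{GHL2}. This is a lax functor on $[m]\times[n]$ that is invertible on corners and strict on rows and columns, and it is natural in the grid. Its cells $\Ex$ are the usual exchange transformations.

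Now let $D(X)$ be the derived $\infty$-category of abelian sheaves on the big cdh site $\cC_{/X}$. Base change holds because these sites define slices of one topos. If $p'$ is an isomorphism, then $\Ex$ is the unit $q_!A\to p_*p^*q_!A$. It is invertible by descent for the abstract blow-up $p$, since $q_!A$ vanishes on schemes over the complement of $U$. By Corollary \ref{0co:scheme}, the functors $p_*q_!$ assemble into a lax functor $f\mapsto f_!$.

The support property fails here. Let the field have characteristic zero, let $X=\mathbb A^1$ with coordinate $t$, and let $U=X-\{0\}$. Let $X'$ be the family of projective cubics $v^2=w^3+w^2+t$. The total space is smooth, and the fiber $i\colon X'_0\to X'$ is a nodal cubic. Henselian valuation rings form a conservative family of points of the cdh topos \cite{GK}. Testing on them gives a fiber sequence $q'_!\mathbb Z\to\mathbb Z\to i_*\mathbb Z$.

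Take stalks at the henselization of $X$ at $0$. The stalk of $q_!p'_*\mathbb Z$ is zero. The stalk of $p_*q'_!\mathbb Z$ is the fiber of
\[\colim_VR\Gamma_{\mathrm{cdh}}(X'\times_XV,\mathbb Z)\to R\Gamma_{\mathrm{cdh}}(X'_0,\mathbb Z),\]
where $V$ runs over the Nisnevich neighborhoods of $0$. On smooth schemes, $H^1_{\mathrm{cdh}}(-,\mathbb Z)$ agrees with Nisnevich cohomology \cite[Proposition 13.27]{MVW}, and so vanishes. But $H^1_{\mathrm{cdh}}(X'_0,\mathbb Z)\simeq\mathbb Z$, by descent along the normalization. Thus $\Ex$ is not invertible, and $f\mapsto f_!$ is not a functor.
\end{example}

\section{A trivial cofibration}\label{6ss}

In this section, we supply the combinatorial argument used in Section \ref{3ss}.

\begin{proof}[Proof of Lemma \ref{3le:box}]
Let $c=(c_0<\dots<c_r)$, $c_a=(i_a,j_a)$, be a chain of $\RCpt^n$ that is not in $\Box^n$. Let $s$ be the least index with $i_s>j_0$, and put $\ell=j_s$. Then $\ell\ge i_s>j_0$. Let $e$ be the largest index with $j_e<\ell$, and put $k=i_e$. Since $e<s$, we have $k\le j_0$. We call $v=(k,\ell)\in\RCpt^n$ the \emph{pivot} of $c$, and $(-j_0,-\ell,k)$ the \emph{weight} of $c$. Weights are ordered lexicographically. The following properties hold.
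\begin{enumerate}
\item We have $c_e<v\le c_{e+1}$ and $v<c_s$. Inserting or deleting $v$ does not change $c_0$, $c_e$ or $c_s$, hence does not change the weight or the pivot.
\item If $v\in c$, then the step $c_e\to v$ is horizontal, and the step from $v$ to its successor $v^+$ is vertical.
\item A subchain of $c$ that is not in $\Box^n$ has weight at most that of $c$. Indeed, $j_0$ can only increase; if it is unchanged, $\ell$ can only increase; if both are unchanged, $k$ can only decrease. If the weights agree, so do the pivots.
\end{enumerate}

Adjoin to $\Box^n$ the chains that contain their pivot, in order of increasing weight, and for equal weights in order of increasing dimension. By (1), this exhausts $\CCpt^n$. Consider the moment at which $c$ is adjoined. By (3), a proper face of $c$ containing $v$ lies in $\Box^n$, or has smaller weight, or has the same weight and contains its pivot. In each case it is already present. The face $c-\{v\}$ is not present. Otherwise it would lie in an earlier chain, which by (3) would have the same weight, hence contain $v$, hence contain $c$. So $c$ is adjoined along its horn at the inner vertex $v$. This shows that the underlying map is inner anodyne.

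By (2), every face of $c$ containing $c_e$, $v$ and $v^+$ is thin. Hence adjoining $c$ is a pushout of a horn inclusion as in (C2), followed by making $c-\{v\}$ thin if it is thin in $\CCpt^n$. In that case, by (C2), it suffices to show that $c-\{c_e\}$ and $c-\{v^+\}$ are thin.

The step $c_e\to v^+$ is neither horizontal nor vertical. So $c$ has a horizontal step $h$ preceding a vertical step, neither of which involves $v$. If $h$ comes after $v$, both steps survive in $c-\{c_e\}$. If $h$ comes before $v$, then in $c-\{c_e\}$ it either survives or merges with $c_e\to v$ into a horizontal step, and this step precedes the vertical step $v\to v^+$. Thus $c-\{c_e\}$ is thin. The argument for $c-\{v^+\}$ is symmetric.
\end{proof}

\end{document}
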